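\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Superlevel sets on symmetric domains]{Superlevel sets of analytic functions on symmetric domains of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the weak-type inequality for the Hardy spaces on every irreducible bounded symmetric domain. We also show that the distribution function of a normalized Hardy function is at most $e$ times that of a reproducing kernel, whatever the rank and the dimension. Near the top level this factor can be removed, for the Hardy spaces and for the Bergman spaces of every weight. This gives a Faber--Krahn inequality for sets of small invariant measure.
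\end{abstract}
\maketitle

\section{Introduction}
Throughout, $D\subset\Cm^n$ is an irreducible bounded symmetric domain in its standard circular realization. It has rank $r$, multiplicities $a,b$ and genus $g=2+a(r-1)+b$. We put
$$d=g-1,\qquad \gamma=\frac nr.$$
Let $h(z,w)$ be the Jordan determinant and let $h(z)=h(z,z)$. If $x_1,\dots,x_r$ are the squares of the singular values of $z$, then $h(z)=\prod(1-x_j)$. We normalize the inner product so that $|z|^2=\sum x_j$. For the ball of matrices these are $\det(1-zz^*)$ and $\operatorname{tr}zz^*$. The invariant measure is
$$dm=\pi^{-n}h(z)^{-g}\,dV(z),$$
and for $\alpha>d$ we have
\begin{equation}\label{hua}
\int_Dh^\alpha\,dm=\prod_{j=0}^{r-1}\frac{\Gamma(\alpha-\gamma-ja/2)}{\Gamma(\alpha-ja/2)}=\frac1{\chi(\alpha)}.
\end{equation}
Here $\chi$ is a monic polynomial of degree $n$, see \cite{FK1,YLR}. By \eqref{hua} its zeros are real, and the largest one is $d$ and is simple.

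\begin{definition}
Let $\sigma$ be the rotation invariant probability measure on the Shilov boundary $S$ of $D$. For $0<p<\infty$ the Hardy space $H^p$ consists of the functions analytic in $D$ with
$$\|f\|_{H^p}^p=\sup_{0<s<1}\int_S|f(s\zeta)|^p\,d\sigma(\zeta)<\infty.$$
\end{definition}

\begin{definition}
For $0<p<\infty$ and $\alpha>d$ the Bergman space $A^p_\alpha$ consists of the functions analytic in $D$ with
$$\|f\|_{A^p_\alpha}^p=\chi(\alpha)\int_D|f|^ph^\alpha\,dm<\infty.$$
We also write $A^p_\gamma$ for $H^p$.
\end{definition}

To a function $f\in A^p_\alpha$ we attach
$$u=|f|^ph^\alpha,\qquad \mu(t)=m(\{u>t\}).$$
We write $\mu_0$ for the distribution function of $f\equiv1$. It is shared by all the normalized reproducing kernels $h(w)^{\alpha/p}h(z,w)^{-2\alpha/p}$.

In the unit disk Kulikov \cite{Ku} proved two extremal properties of the kernels. For Hardy functions of norm $1$ he showed that $\mu(t)\le\mu_0(t)=1/t-1$ for $0<t<1$, as conjectured in \cite{BOSZ}. For Bergman functions he showed that the kernels maximize every convex functional of $u$, which settled a conjecture of Lieb and Solovej \cite{LS}. His proof adapts the method of Nicola and Tilli \cite{NT} and rests on the isoperimetric inequality. Kalaj \cite{Ka} has recently solved the isoperimetric problem in complex hyperbolic space. Together with the conditional results of Li--Su and Singh described in \cite{Ka}, this carries the method over to the unit ball, that is, to $r=1$.

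When $r\ge2$ the sets $\{h>t\}$ are not geodesic balls and $|\nabla h|$ is not constant on their boundaries, so that argument cannot be sharp. The sharp inequalities in higher rank closest to our subject are those of van Haastrecht and Zhang \cite{HZ} for even exponents, and they concern integrals of powers of $u$. Here we estimate the distribution function itself.

\begin{theorem}\label{Hardy}
Let $0<p<\infty$ and $\|f\|_{H^p}=1$. Then for $0<t<1$ we have
\begin{equation}\label{weak}
\mu(t)\le\frac{t^{-d/\gamma}}{d\,\chi'(d)},
\end{equation}
and the constant is best possible. Moreover,
\begin{equation}\label{factor}
\mu(t)\le\Big(1+\frac1{y(t)}\Big)^{y(t)}\mu_0(t),\qquad\text{where}\quad y(t)=-\frac{\gamma\,t\mu_0'(t)}{d\,\mu_0(t)}-1>0.
\end{equation}
The factor in \eqref{factor} is less than $e$, and it tends to $1$ as $t\to0$.
\end{theorem}

At high levels no factor is needed, and here the Bergman spaces are included with no restriction on the weight.

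\begin{theorem}\label{top}
Let $0<p<\infty$, and let $\alpha=\gamma$ or $\alpha>d$. There is $t_*=t_*(D,\alpha,p)<1$ such that every $f$ with $\|f\|_{A^p_\alpha}=1$ satisfies
$$\mu(t)\le\mu_0(t),\qquad t\ge t_*.$$
\end{theorem}

Integration in $t$ gives the following.

\begin{corollary}
Let $G:[0,\infty)\to[0,\infty)$ be increasing with $G(0)=0$. If $\|f\|_{H^p}=1$, then
$$\int_DG(|f|^ph^\gamma)\,dm\le e\int_DG(h^\gamma)\,dm.$$
If $G$ vanishes on $[0,t_*]$, then $f\equiv1$ maximizes $\int_DG(|f|^ph^\alpha)\,dm$ on the unit sphere of $A^p_\alpha$.
\end{corollary}

These results fall short of the full analogues of Kulikov's theorems. For $r\ge2$ we do not prove that $\mu\le\mu_0$ at every level in the Hardy case. Nor do we prove that the kernels maximize every convex functional on the Bergman spaces. Remark \ref{stop} shows where our argument stops.

Theorem \ref{Hardy} has two ingredients. The first is a monotonicity theorem in the spirit of \cite[Theorem 2.1]{Ku}. We obtain it by slicing $D$ into complex hyperbolic spaces of dimension exactly $d$. The second is a bound for averages of $\mu$. We obtain it by choosing a balanced center and summing second variations over the coordinate functions. This device goes back to Hersch \cite{He} and was used by Frank and Lieb \cite{FL} and by Kalaj \cite{Ka}. No isoperimetric inequality is needed. For the standard facts on bounded symmetric domains we refer to \cite{FK1,FK2,Ko,Lo}.

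Section 2 contains the monotonicity theorem. Theorems \ref{Hardy} and \ref{top} are proved in Sections 3 and 4. In Section 5 we apply Theorem \ref{top} to localization operators.

\section{Monotonicity for the superlevel sets}
The goal of this section is the following theorem.

\begin{theorem}\label{monotone}
Let $p,\alpha>0$ and let $f$ be analytic in $D$. Assume that $u=|f|^ph^\alpha$ tends to $0$ at the boundary. Then $t^{d/\alpha}\mu(t)$ is nonincreasing on $(0,\infty)$.
\end{theorem}

The exponent cannot be increased, since we will see that $t^{d/\alpha}\mu_0(t)$ has a positive finite limit at $0$.

We start with an identity which is used both here and in Section 3. Let $X$ be a complex manifold of dimension $N$ with a K\"ahler metric $g_{j\bar k}=\partial_j\bar\partial_k\beta$ and volume measure $dv$. Put $\Delta=g^{j\bar k}\partial_j\bar\partial_k$, so that $\Delta\beta=N$. Norms and inner products of differentials are taken in this metric.

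\begin{lemma}\label{green}
Let $F$ be analytic on $X$, let $c>0$, and put $\psi=c\log|F|$ and $\phi=\psi-\beta$. Assume that all the sets $\{\phi\ge\tau\}$ are compact. If $K\in C^\infty(\R)$ vanishes near $-\infty$, then
$$\int_XK'(\phi)|\partial\beta|^2\,dv=N\int_XK(\phi)\,dv+\int_XK'(\phi)|\partial\psi|^2\,dv.$$
\end{lemma}

\begin{proof}
The function $K(\phi)$ is smooth and has compact support in $\{F\neq0\}$, where $\Delta\psi=0$. Green's formula gives
$$\int_XK'(\phi)\langle\partial\psi-\partial\beta,\partial\psi\rangle\,dv=0,\qquad
\int_XK'(\phi)\langle\partial\psi-\partial\beta,\partial\beta\rangle\,dv=-N\int_XK(\phi)\,dv.$$
It remains to add the real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
A Cayley transform maps $D$ onto a Siegel domain
$$\{(z,\xi)\in E^{\Cm}\times U:\ Y=\Im z-H(\xi,\xi)\in\Omega\}.$$
Here $\Omega$ is the symmetric cone of a Euclidean Jordan algebra $E$ of rank $r$, and $H$ is an $\Omega$-positive Hermitian map. The Bergman kernel of this domain on the diagonal is a constant multiple of $(\det Y)^{-g}$. Hence, in the new coordinates,
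$$dm=C(\det Y)^{-g}\,dV,\qquad u=|F|^p(\det Y)^\alpha$$
for some analytic function $F$.

Fix a primitive idempotent $c\in E$ and consider the Peirce decompositions
$$E=\R c\oplus E_{1/2}\oplus E_0,\qquad U=U_1\oplus U_0.$$
We have $\dim_\R E_{1/2}=a(r-1)$ and $\dim_\Cm U_1=b$. The map $H$ sends $U_1\times U_1$, $U_1\times U_0$ and $U_0\times U_0$ into the complexifications of $\R c$, $E_{1/2}$ and $E_0$, respectively. An element $Y=Y_1c+Y_{1/2}+Y_0$ lies in $\Omega$ if and only if $Y_0$ lies in the cone of $E_0$ and the Schur complement
$$y=Y_1-Q_{Y_0}(Y_{1/2})$$
is positive. Here $Q_{Y_0}$ is a positive definite quadratic form, and $\det Y=y\det_0Y_0$; see \cite[Chapter VI]{FK2}.

Write $z=z_1c+z_{1/2}+z_0$ and $\xi=\xi_1+\xi_0$. Fix $w=(z_0,\xi_0)$, which determines $Y_0$. The remaining variables are $z_1\in\Cm$ and $\zeta=(z_{1/2},\xi_1)\in\Cm^{d-1}$. They range over
$$X_w=\{y>0\},\qquad y=\Im z_1-L_w(\zeta),$$
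where
$$L_w(\zeta)=|\xi_1|^2+Q_{Y_0}\big(\Im z_{1/2}-2\Re H(\xi_1,\xi_0)\big).$$
The real quadratic form $L_w$ is nonnegative, and $L_w(\zeta)=L_w(i\zeta)=0$ forces $\zeta=0$. So its Hermitian part $\partial\bar\partial L_w$ is positive definite. For $\beta=-\log y$ we have
$$\partial\bar\partial\beta=\partial\beta\wedge\bar\partial\beta+y^{-1}\partial\bar\partial L_w .$$
Thus $\beta$ is a K\"ahler potential on the $d$-dimensional manifold $X_w$, and $|\partial\beta|=1$. Its volume measure is a constant multiple of $y^{-d-1}\,dV=y^{-g}\,dV$. Up to a factor depending only on $w$, this is exactly the measure that $m$ induces on the slice.

Put $\phi=\alpha^{-1}\log u$. On $X_w$ it has the form required in Lemma \ref{green}. Its superlevel sets there are compact, because $X_w$ is closed in the domain. So if $K'\ge0$, then
$$\int_{X_w}K'(\phi)\,dv\ge d\int_{X_w}K(\phi)\,dv.$$
Integration in $w$ gives $\int_DK'(\phi)\,dm\ge d\int_DK(\phi)\,dm$.

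Let $M(\tau)=m(\{\phi>\tau\})$, and take for $K'$ an arbitrary nonnegative test function $\kappa$. The last inequality becomes $\int(\kappa'-d\kappa)M\,d\tau\ge0$. That is, $M'+dM\le0$ in the sense of distributions. Since $M$ is right-continuous, $e^{d\tau}M(\tau)$ is nonincreasing. The substitution $t=e^{\alpha\tau}$ finishes the proof.
\end{proof}

\section{Weak-type estimate for the Hardy spaces}
We first collect some facts which hold both for $\alpha=\gamma$ and for $\alpha>d$. Put $\sigma_\gamma=\sigma$, and $d\sigma_\alpha=\chi(\alpha)h^\alpha\,dm$ for $\alpha>d$.

Let $\Ho$ be the space of functions analytic in a neighborhood of $\overline D$. The dilations $f(sz)$ belong to $\Ho$ and have norm at most $\|f\|$. By Fatou's lemma it is therefore enough to prove our theorems for $f\in\Ho$. For such $f$ we have $\|f\|^p=\int|f|^p\,d\sigma_\alpha$, and $u$ tends to $0$ at the boundary.

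Every automorphism $\varphi$ of $D$ extends analytically past $\overline D$. It satisfies $h\circ\varphi=h|j_\varphi|^2$ for some zero-free $j_\varphi\in\Ho$. The operator $U_\varphi F=(F\circ\varphi)|j_\varphi|^\alpha$ is unitary on $L^2(\sigma_\alpha)$. So the substitution $f\mapsto(f\circ\varphi)j_\varphi^{2\alpha/p}$ preserves $\Ho$ and the norm, and it replaces $u$ by $u\circ\varphi$. We call it \emph{recentering}. If $\varphi(0)=z$, then $U_\varphi^{-1}1$ is the unit vector
$$k_z(w)=\frac{h(z)^{\alpha/2}}{|h(w,z)|^\alpha}.$$
The sub-mean value inequality at the origin, applied to the recentered function, gives
\begin{equation}\label{point}
\sqrt{u(z)}\le\big\langle|f|^{p/2},k_z\big\rangle_{L^2(\sigma_\alpha)}\le\|f\|^{p/2}.
\end{equation}

\begin{lemma}\label{cover}
The continuous function $\Xi(z)=\int k_z\,d\sigma_\alpha$ is less than $1$ for $z\neq0$ and tends to $0$ at the boundary. For each $t>0$ there is $C(t)$ such that $m(\{u\ge t\})\le C(t)$ for all $f\in\Ho$ of norm $1$.
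\end{lemma}

\begin{proof}
If $\Xi(z)=1$, then $k_z=1$ almost everywhere, and so $z=\int w\,k_z(w)^2\,d\sigma_\alpha(w)=0$. Now let $z\to z_\infty\in\partial D$. Then $k_z\to0$ off the zero set of the nonzero polynomial $h(\cdot,z_\infty)$, hence almost everywhere. The functions $k_z$ are bounded in $L^2$, so $\Xi(z)\to0$.

If $\varphi(0)=z$, then $\langle k_z,k_{z'}\rangle=\Xi(\varphi^{-1}z')$. So there is $R=R(t)$ such that $\langle k_z,k_{z'}\rangle\le t/2$ whenever the invariant distance between $z$ and $z'$ is at least $R$. Suppose that $z_1,\dots,z_N$ are $R$-separated points of $\{u\ge t\}$. By \eqref{point},
$$N^2t\le\Big\|\sum k_{z_i}\Big\|^2\le N+N^2t/2.$$
Hence $\{u\ge t\}$ is covered by at most $2/t$ balls of radius $R$.
\end{proof}

In the rest of this section $\alpha=\gamma$, and we use the notation
$$\rho=-\log h,\qquad \psi=\frac p\gamma\log|f|,\qquad \phi=\psi-\rho=\frac1\gamma\log u.$$
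The function $\rho$ is a potential for the invariant metric, and
\begin{equation}\label{gradient}
|\partial\rho(z)|^2=|z|^2.
\end{equation}
Indeed, after a rotation $z$ lies in a maximal polydisk, to which the gradient of $\rho$ is tangent. There $\rho=-\sum\log(1-|z_j|^2)$ and \eqref{gradient} is immediate.

The next proposition is the averaged bound which we will combine with Theorem \ref{monotone}.

\begin{proposition}\label{hinge}
If $f\in\Ho$, $\|f\|_{H^p}=1$ and $\tau<0$, then
$$\int_D(\phi-\tau)_+\,dm\le\int_D(-\rho-\tau)_+\,dm.$$
\end{proposition}

\begin{proof}
By approximation we may replace $(s-\tau)_+$ by a smooth function $G(s)$ which vanishes for $s\le\tau$ and has $G''>0$ for $s>\tau$. Put $J(f)=\int_DG(\phi)\,dm$, and let $\Lambda$ be the supremum of $J$ over $f\in\Ho$ of norm $1$. By \eqref{point} we have $\phi\le0$, so Lemma \ref{cover} gives $0<J(1)\le\Lambda<\infty$. We must show that $\Lambda=J(1)$.

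\emph{Step 1: the center.} Let $J(f)>0$. The function
$$\rho_w(z)=\rho(z)+\rho(w)+2\log|h(z,w)|$$
is invariant under the simultaneous action of automorphisms on $z$ and $w$. The positive measure $G''(\phi)\,dm$ has compact support, so $\int\rho_wG''(\phi)\,dm\to\infty$ as $w\to\partial D$. After recentering, this integral attains its minimum at $w=0$. Since $h(z,w)=1-\langle z,w\rangle+O(|w|^2)$, we get
\begin{equation}\label{center}
\int_Dz\,G''(\phi)\,dm=0.
\end{equation}

\emph{Step 2: the second variation.} Assume \eqref{center}. For $\xi\in\Cm^n$ let $f_\xi$ be the function $fe^{2\gamma\langle z,\xi\rangle/p}$ divided by its norm. This replaces $\phi$ by
$$\phi_\xi=\phi+2\Re\langle z,\xi\rangle-c(\xi),\qquad c(\xi)=\frac1\gamma\log\int_Se^{2\gamma\Re\langle\zeta,\xi\rangle}|f|^p\,d\sigma.$$
Put $v=\int_S\zeta|f|^p\,d\sigma$. We have $|\zeta|^2=r$ on $S$. Therefore
$$\sum_j\frac{\partial^2J(f_\xi)}{\partial\xi_j\partial\bar\xi_j}\Big|_{\xi=0}=\int_DG''(\phi)|z-v|^2\,dm-\gamma(r-|v|^2)\int_DG'(\phi)\,dm.$$
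By \eqref{center} the right-hand side is at least $\int G''(\phi)|z|^2\,dm-n\int G'(\phi)\,dm$. By \eqref{gradient} and Lemma \ref{green} with $K=G'$, this lower bound equals
$$\mathcal E(f)=\int_DG''(\phi)|\partial\psi|^2\,dm.$$

For $|\xi|\le1$ the derivatives of $\phi_\xi$ in $\xi$ of orders one to three are bounded independently of $f$. Also $\phi_\xi\le0$, and $m(\{\phi_\xi\ge\tau\})$ is bounded by Lemma \ref{cover}. So the third derivatives of $J(f_\xi)$ are bounded independently of $f$. Averaging over the sphere $|\xi|=\eps$, we obtain
$$\Lambda\ge J(f)+\frac{\eps^2}n\mathcal E(f)-C\eps^3.$$
Thus $\mathcal E(f_k)\to0$ for every maximizing sequence $f_k$ that satisfies \eqref{center}. We fix such a sequence.

\emph{Step 3: local maxima.} Let $\delta>0$. Suppose that, along a subsequence, $z_k$ is a local maximum of $\phi_k$ with $\phi_k(z_k)\ge\tau+\delta$. We claim that $z_k\to0$.

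Choose automorphisms with $\varphi_k(0)=z_k$. By \eqref{point} the recentered functions form a normal family. So $\phi_k\circ\varphi_k\ge\tau+\delta/2$ on a fixed ball $B$ around the origin. The forms $\varphi_k^*\partial\psi_k$ are holomorphic on $B$, and their squared $L^2(B)$ norms are at most $C_\delta\,\mathcal E(f_k)$. Hence their values at the origin tend to $0$. At $z_k$ we have $\partial\psi_k=\partial\rho$, so \eqref{gradient} gives $|z_k|=|\partial\psi_k(z_k)|\to0$.

\emph{Step 4: the limit.} Since $J(f_k)\to\Lambda>0$, Lemma \ref{cover} shows that $\liminf_k\max\phi_k>\tau$. By Step 3 the global maxima tend to $0$. Pass to a locally uniformly convergent subsequence. The limit does not vanish near the origin, and it is constant there because $\mathcal E(f_k)\to0$. So it is constant in $D$. Thus $\phi_k\to s-\rho$ locally uniformly, for some $s\in(\tau,0]$.

The set $W=\{s-\rho>\tau\}$ is a relatively compact neighborhood of the origin. Let $\delta>0$. For large $k$ we have $\phi_k<\tau+\delta$ on $\partial W$. The same is true on all of $D\setminus W$, since otherwise $\phi_k$ would have a local maximum there, contrary to Step 3. Consequently
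$$\Lambda\le\int_WG(s-\rho)\,dm+G(\tau+\delta)\,C(e^{\gamma\tau}).$$
Letting $\delta\to0$ and using $s\le0$, we get $\Lambda\le J(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hardy}]
Put $V(s)=m(\{\rho<s\})$. By \eqref{hua} the Laplace transform of $V$ is $1/(x\chi(x))$. So $V$ is the convolution on $[0,\infty)$ of the function $1$ with the $n$ exponentials $e^{\theta s}$, where $\theta$ runs over the zeros of $\chi$. In particular, $V$ is log-concave.

The zero $d$ is simple and is the largest one. Hence the derivative of $e^{-ds}V(s)$ is a convolution of decaying exponentials. It is positive, tends to $0$ at infinity, and has integral
$$C_D=\frac1{d\,\chi'(d)}.$$
We conclude that
\begin{equation}\label{model}
e^{-ds}V(s)\nearrow C_D,\qquad \frac{V'(s)}{V(s)}>d,\qquad \lim_{s\to\infty}\frac{V'(s)}{V(s)}=d.
\end{equation}

Write $t=e^{-\gamma T}$, so that $\mu_0(t)=V(T)$. By Theorem \ref{monotone} we have $m(\{\phi>-T-s\})\ge e^{ds}\mu(t)$ for $s\ge0$. Integrate this over $0\le s\le x$ and apply Proposition \ref{hinge} with $\tau=-T-x$. We obtain
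\begin{equation}\label{combine}
\mu(t)\,\frac{e^{dx}-1}d\le\int_D(\phi+T+x)_+\,dm\le\int_0^{T+x}V(s)\,ds,\qquad x>0.
\end{equation}
By \eqref{model} the right-hand side is at most $C_De^{d(T+x)}/d$. Letting $x\to\infty$ gives \eqref{weak}. The constant is best possible because $t^{d/\gamma}\mu_0(t)\to C_D$ as $t\to0$.

Now put $\lambda=V'(T)/V(T)$, so that $y(t)=\lambda/d-1$. Log-concavity gives $V(s)\le V(T)e^{\lambda(s-T)}$ for all $s$. Then \eqref{combine} yields
$$\mu(t)\le\frac d\lambda\cdot\frac{e^{\lambda x}}{e^{dx}-1}\,\mu_0(t).$$
The choice $e^{dx}=\lambda/(\lambda-d)$ gives \eqref{factor}. Finally, \eqref{model} shows that $y(t)>0$ and that $y(t)\to0$ as $t\to0$.
\end{proof}

\begin{remark}\label{stop}
Step 2 relies on two facts. The first is that $G''\ge0$, which makes $\mathcal E(f)$ positive. This fails for a step function, and it is the reason for the factor in \eqref{factor}. The second is that $|\zeta|^2$ is constant on the support of $\sigma$. For a Bergman norm, $r$ is replaced by $\int|z|^2|f|^p\,d\sigma_\alpha$. This quantity is smallest for constant $f$, so the error has the wrong sign.
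\end{remark}

\section{Proof of Theorem \ref{top}}
In this section the constants depend only on $D$, $\alpha$ and $p$. The number $t_*\ge1/2$ will be moved closer to $1$ finitely many times.

Let $f\in\Ho$ have norm $1$ and let $t\ge t_*$. Write $\max u=1-\eps$. We may assume that $1-\eps>t$, since otherwise $\mu(t)=0$. After recentering, the maximum is attained at the origin, and we may take $f(0)>0$. Since $h$ has a critical point at the origin, we have $df(0)=0$. We will see that lowering the maximum by $\eps$ costs more volume than any distortion of the level set can gain.

By \eqref{point} we have $|f|^p\le h^{-\alpha}$, while $f(0)^p\ge1/2$. So the Cauchy estimates give a constant $\delta\in(0,1)$ such that $f$ has no zeros on $\delta\overline D$. On this set we write
$$f^{p/2}=\sqrt{1-\eps}\,(1+q),\qquad q(0)=0,\quad dq(0)=0.$$
Circular means of $|f|^p$ increase with the radius, and $\sigma_\alpha$ is rotation invariant. Hence
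$$1\ge\int|f(\delta w)|^p\,d\sigma_\alpha(w)=(1-\eps)\Big(1+\int|q(\delta w)|^2\,d\sigma_\alpha(w)\Big).$$
Applying \eqref{point} with $p=2$ to $q(\delta w)$, we find that $|q|\le C\sqrt\eps$ on $\frac\delta2D$. In particular $|q|\le1/2$ there if $t_*$ is close to $1$.

Put $\eta=2\log|1+q|$. It is the real part of an analytic function which is $O(\sqrt\eps)$ on $\frac\delta2D$ and vanishes to second order at the origin. The domain $D$ contains the Euclidean unit ball. So for $|\theta|=1$ and $0<s\le\delta/4$ we have
\begin{equation}\label{eta}
|\partial_s^j\eta(s\theta)|\le C\sqrt\eps\,s^{2-j},\qquad j=0,1,2.
\end{equation}

Next we locate the superlevel set. If $u(z)>t$, then \eqref{point} at the points $0$ and $z$ gives
$$4t_*\le\|1+k_z\|^2=2+2\Xi(z).$$
By Lemma \ref{cover}, for $t_*$ close to $1$ this forces $|z|<\delta/4$. Put $R=\log(1/t)$ and $R_1=R+\log(1-\eps)$, so that $0<R_1\le R-\eps$. For $0\le\lambda\le1$ define
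$$v(\lambda)=m\big(\{|z|<\delta/4:\ \alpha\rho(z)-\lambda\eta(z)<R_1\}\big).$$
If $t_*$ is close to $1$, then $v(1)=\mu(t)$ and $v(0)=V(R_1/\alpha)$, while $\mu_0(t)=V(R/\alpha)$.

On a ray we have $\rho(s\theta)=-\sum\log(1-s^2x_j)$ with $\sum x_j=1$. By \eqref{eta}, if $t_*$ is close to $1$, the function $A(s)=\alpha\rho(s\theta)-\lambda\eta(s\theta)$ satisfies
$$cs\le A'(s)\le Cs,\qquad |A''(s)|\le C,\qquad 0<s\le\delta/4.$$
So the equation $A(s)=R_1$ has a single root $s=s(\lambda,\theta)$ in this interval, and this root is comparable to $\sqrt{R_1}$. Denoting derivatives in $\lambda$ by dots, we obtain
$$\dot s=\frac{\eta}{A'}=O(\sqrt\eps\,s),\qquad \ddot s=\frac{2\dot s\,\partial_s\eta-A''\dot s^2}{A'}=O(\eps s).$$
In polar coordinates
$$v(\lambda)=\pi^{-n}\int_{|\theta|=1}\int_0^{s(\lambda,\theta)}h(x\theta)^{-g}x^{2n-1}\,dx\,d\theta.$$
It follows that $|v''(\lambda)|\le C\eps R_1^n$.

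The derivative $v'(0)$ is the integral of $\eta(s(0,\theta)\theta)$ against a weight. Both this weight and $s(0,\theta)$ are unchanged when $\theta$ is multiplied by a unimodular number. The circular means of $\eta$ vanish, so $v'(0)=0$. Thus
$$\mu(t)\le V(R_1/\alpha)+C\eps R_1^n.$$

Finally, $V'$ is a convolution of $n$ exponentials, so $V'(s)\ge cs^{n-1}$ for small $s$. Since $R-R_1\ge\eps$, we get
$$\mu_0(t)-\mu(t)\ge\eps R_1^{n-1}(c-CR_1).$$
As $R_1\le\log(1/t_*)$, the right-hand side is nonnegative when $t_*$ is close enough to $1$. \qed

\section{Localization operators on Bergman spaces}
Let $\alpha>d$, and let $E\subset D$ be measurable. The localization operator $T_E$ is the Toeplitz operator on $A^2_\alpha$ whose symbol is the indicator function of $E$. Its norm measures how well a function can be concentrated on $E$:
$$\|T_E\|=\sup_{\|f\|_{A^2_\alpha}=1}\chi(\alpha)\int_E|f|^2h^\alpha\,dm.$$
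The Faber--Krahn problem, solved for the Fock space in \cite{NT}, asks which sets of a given measure maximize this norm. Theorem \ref{top} answers it for small sets, in every rank and for every weight.

\begin{theorem}
Let $m(E)\le\mu_0(t_*)$, where $t_*=t_*(D,\alpha,2)$. Let $E^*$ be the set of the form $\{h>c\}$ with $m(E^*)=m(E)$. Then
$$\|T_E\|\le\|T_{E^*}\|=\chi(\alpha)\int_{E^*}h^\alpha\,dm.$$
\end{theorem}

\begin{proof}
Let $\|f\|_{A^2_\alpha}=1$. For $t\ge t_*$ we have $\mu(t)\le\mu_0(t)$ by Theorem \ref{top}. For $t<t_*$ we have $m(E)\le\mu_0(t)$. Therefore
$$\int_Eu\,dm\le\int_0^1\min(m(E),\mu(t))\,dt\le\int_0^1\min(m(E),\mu_0(t))\,dt=\int_{E^*}h^\alpha\,dm.$$
Equality holds for $E=E^*$ and $f\equiv1$.
\end{proof}

When $r\ge2$, the optimal sets $E^*$ found here are not geodesic balls.

\end{document}
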